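# Bounds on the $1^{++}$ and $2^{++}$ hidden-charm states from lattice QCD levels with an arbitrary charmonium spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the isoscalar $D\bar D^*$ lattice levels that Shi et al. (arXiv:2410.19563) described through underconstrained fits with one bare charmonium, together with four further ensembles. We replace the fits by inequalities valid for any number of bare states, with any masses and couplings. In the same effective theory, we obtain the optimal interval for the $X(3872)$ binding energy and the optimal lower bound on its compositeness. For a cutoff of 1 GeV and the central values of the levels at $m_\pi=266$ MeV, they are $10.6$–$13.4$ MeV and $0.88$. For a cutoff of 0.5 GeV, no positive bound on the compositeness exists. We then prove that every elastic interaction of range at most $L/2$ that reproduces the levels has a near-threshold pole and a complex second-sheet pole, and we confine both to explicit regions. We also show that a $K$-matrix pole previously associated with the $\chi_{c1}(4010)$ lies on the physical sheet. In the $2^{++}$ sector, heavy-quark spin symmetry and the observed level ordering forbid the $\chi_{c2}(3930)$ and a bound spin partner of the $X(3872)$ to coexist at the lattice quark masses, unless a bare multiplet is inverted by more than about 50 MeV.

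## I. Introduction

Quantum Chromodynamics (QCD) allows quark-model states and two-hadron states with the same quantum numbers to mix. A central example is the isoscalar $J^{PC}=1^{++}$ hidden-charm sector. It contains the $X(3872)$ at the $D\bar D^*$ threshold and the $\chi_{c1}(4010)$ reported by LHCb [1]. An analysis of experimental line shapes gives the $X(3872)$ a compositeness of $0.97(2)$ [2]. Heavy-quark spin symmetry (HQSS) suggests a $2^{++}$ partner $X_2$ near the $D^*\bar D^*$ threshold [3], although mixing with charmonium removes it in specific models [4,5].

Lattice QCD (LQCD) provides independent information. Prelovsek and Leskovec [6] found the $\chi_{c1}(1P)$ and three levels around the $D\bar D^*$ threshold. Li et al. [7] obtained the same set of levels at four pion masses, and reported a resonance near 4 GeV from a three-parameter $K$-matrix.

Shi et al. [8] reanalyzed the levels of Ref. [6] with a contact interaction and one bare $\chi_{c1}(2P)$. They found a bound state with compositeness above $0.9$, a resonance, and two $2^{++}$ poles. They stressed that their fits are underconstrained. The $\chi_{c1}(1P)$ and the higher charmonia were left out, and each would add two parameters.

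A nonparametric method was proposed in Ref. [9]. It combines a Bayesian reconstruction with Nevanlinna–Pick interpolation, and it needs a prior and an estimate of the values taken by the amplitude at complex energies.

In this work, we determine what the levels imply for all the missing parameters at once. We use two facts. Hermiticity makes the unknown part of the inverse amplitude a Herglotz function, as has long been known [10,11]. In addition, the measured levels are *consecutive*, which fixes the number of poles of this function between them. Our tools are classical: boundary interpolation [12], van Kampen's product formula [13], and the additivity of matrix inertia [14]. To our knowledge, the resulting bounds are new.

Section II sets up the formalism. The $1^{++}$ bounds are derived in Sec. III and the $2^{++}$ bound in Sec. IV. Section V collects the conclusions and their limitations, and the Appendix justifies the product formula.

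## II. Formalism

We consider elastic $S$-wave scattering with reduced mass $\mu$, and use the variable $z=p^2=2\mu(E-E_{\rm th})$. Dimensionful numbers are in powers of GeV unless stated otherwise.

A Herglotz function maps the upper half-plane into itself. Those appearing below are meromorphic and real on the real axis. They therefore have simple real poles with negative residues, and they increase between the poles.

### A. $T$-matrix with any number of bare states

Let $H_0$ be the free two-meson Hamiltonian and $f(\vec q\,)=e^{-q^2/\Lambda^2}$ the form factor. We take

$$
H=H_0+C|f\rangle\langle f|+\sum_{j=1}^N\Big[m_j|j\rangle\langle j|+d_j\big(|f\rangle\langle j|+|j\rangle\langle f|\big)\Big].\tag{1}
$$

The number $N$, the real constants $C$ and $d_j\neq0$, and the distinct masses $m_j$ are arbitrary. The leading-order scheme of Refs. [4,8] is the case $N=1$. Eliminating the bare states gives

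$$
V(E)=C+\sum_j\frac{d_j^2}{E-m_j},\qquad 
T=\frac{2\pi}{\mu}\,\frac{e^{-2z/\Lambda^2}}{W(z)-g(z)},\qquad W=\frac{2\pi}{\mu V}.\tag{2}
$$

Below threshold, the loop function is

$$
g(-\kappa^2)=-4\pi\!\int\!\frac{d^3q}{(2\pi)^3}\frac{e^{-2q^2/\Lambda^2}}{\kappa^2+q^2}
=-\frac{\Lambda}{\sqrt{2\pi}}+\kappa\,e^{2\kappa^2/\Lambda^2}\operatorname{erfc}\frac{\sqrt2\,\kappa}{\Lambda}.\tag{3}
$$

The function $W$ is rational and Herglotz. Conversely, any rational Herglotz function with $W(\infty)\ne0$ comes from a Hamiltonian of the form (1).

A bound state solves $W=g$. Its two-meson and bare components have squared norms in the ratio $|g'|:W'$, where the prime denotes $d/dz$. Its compositeness is thus

$$
P=\frac{|g'|}{|g'|+W'}.\tag{4}
$$

### B. Interactions of finite range

To remove the dependence on the regulator, we also consider a second class of interactions. The reduced wave function $u(r)$ is free for $r>R$. Inside, we allow any self-adjoint dynamics with a discrete spectrum bounded from below. This includes nonlocal forces and infinitely many confined states.

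The function $W(z)=-\partial_ru/u|_{r=R}$ is then meromorphic and Herglotz [10], with finitely many poles at $z<0$. Matching to $u\propto\sin(pr+\delta)$ gives

$$
e^{2i\theta(p)}=\frac{W(p^2)-ip}{W(p^2)+ip},\qquad \theta(p)=\delta(p)+pR .\tag{5}
$$

A pole at $p=i\kappa$ solves $W(-\kappa^2)=\kappa$. It is a bound state for $\kappa>0$ and a virtual state for $\kappa<0$.

### C. Energy levels in a finite volume

In both classes, the rest-frame levels in a periodic box of size $L$ solve $W(z)=B(z)$ for a known function $B$. A common pole of the two sides counts as a solution. For the Hamiltonian (1),

$$
B(z)=\frac{4\pi}{L^3}\sum_{\vec q\in 2\pi\mathbb Z^3/L}\frac{e^{-2q^2/\Lambda^2}}{z-q^2}.\tag{6}
$$

This function decreases between its poles $0,\epsilon,2\epsilon,\dots$, where $\epsilon=(2\pi/L)^2$.

For a range $R\le L/2$, the exterior wave function is [15]

$$
\psi(\vec r\,)=\frac{4\pi}{L^3}\sum_{\vec q}\frac{e^{i\vec q\cdot\vec r}}{q^2-z}.
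$$

Its $S$-wave part is $u_L(r)/r$, with

$$
u_L=\cos pr+k_L(z)\frac{\sin pr}{p},\qquad k_L(z)=\frac{2\,\mathcal Z_{00}(1;z/\epsilon)}{\sqrt\pi L},\tag{7}
$$

and $B=-\partial_ru_L/u_L|_{r=R}$. The Wronskian identity and Parseval's formula give

$$
-u_L(R)^2B'=k_L'-\int_0^Ru_L^2\,dr=\frac1{4\pi}\int_{\rm box}|\psi|^2d^3r-\int_0^Ru_L^2\,dr>0 .
$$

The inequality holds because the sphere fits inside the box. Hence $B$ decreases in this case too.

We introduce continuous angles through $W=-\cot\alpha$ and $B=-\cot\beta$. The difference $\alpha-\beta$ increases strictly, and a level occurs whenever it is a multiple of $\pi$. For consecutive levels $z_n$, we can therefore choose the branches so that

$$
\alpha(z_n)=\beta(z_n)+(n-1)\pi .\tag{8}
$$

We write $w_n=B(z_n)$ and $k_n=k_L(z_n)$. The latter is the value of $p\cot\delta$ at the level.

## III. Results for the $D\bar D^*$ channel

### A. Lattice input

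Table I lists the input. The level $z_0$ is the $\chi_{c1}(1P)$, and all five sets have the ordering

$$
z_0<z_1<0<z_2<\epsilon\le z_3<2\epsilon .\tag{9}
$$

As in Refs. [6–8], we neglect the $J/\psi\,\omega$ channel and $D$ waves. We assume that no $S$-wave level was missed between $z_0$ and $z_3$.

**Table I.** Input from Ref. [6] (first column, $L=1.98$ fm) and Ref. [7] (other columns, $L=2.18$ fm). The values of $z_0$ follow from the quoted $\chi_{c1}(1P)$ masses. In the first column, $\mu$ and $z_3$ are inferred from Table II of Ref. [8]. That level coincides with the free one, and its 18 MeV error corresponds to about $17^\circ$ in $\delta_3$.

| $m_\pi$ [MeV] | 266 | 250 | 307 | 362 | 417 |
|---|---|---|---|---|---|
| $2\mu$ | 1.92 | 1.93 | 1.93 | 1.94 | 1.95 |
| $z_0$ | −0.76 | −0.71 | −0.725 | −0.75 | −0.79 |
| $z_1$ | −0.075(15) | −0.050(2) | −0.049(2) | −0.037(1) | −0.036(1) |
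| $k_1$ | −0.21(5) | −0.154(9) | −0.146(10) | −0.063(11) | −0.066(13) |
| $z_2$ | 0.231(22) | 0.135(5) | 0.122(6) | 0.158(6) | 0.158(6) |
| $k_2$ | 0.17(9) | −0.054(19) | −0.097(19) | 0.012(22) | 0.026(24) |
| $z_3$ | 0.391 | 0.339(8) | 0.335(6) | 0.340(6) | 0.342(4) |
| $k_3$ | $-\infty$ | −2.02(66) | −2.35(65) | −2.76(89) | −1.79(28) |
| $\delta_2$ | 70.5° | 98.4° | 105.4° | 88.2° | 86.2° |
| $\delta_3$ | 180° | 163.9° | 166.1° | 168.1° | 161.9° |

We define $\kappa_n=\sqrt{-z_n}$ below threshold and $p_n=\sqrt{z_n}$ above it. Every set has $|k_1|<\kappa_1$. All numbers below come from inserting these inputs into closed formulas, and no fit is performed.

### B. Binding energy and compositeness

Consider the Hamiltonian (1), and choose $\beta\in(0,\pi)$ below threshold. Equations (6), (8) and (9) give $\alpha(z_0)\in(-\pi,0)$ and $\alpha(z_{1,2,3})\in(0,\pi]$. Thus, for every $N$, the function $W$ has exactly one pole in $(z_0,z_1)$ and none in $[z_1,z_3)$. In particular, $w_1<w_2$.

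Suppose first that

$$
w_0>w_2 .\tag{10}
$$

Between $z_0$ and the pole we have $W\ge w_0>w_2$, and beyond the pole $W$ increases. Hence $z_2$ is the only solution of $W=w_2$ in $[z_0,z_3]$. Since $-1/(W-w_2)$ is also Herglotz,

$$
Y(z)\equiv\frac1{W(z)-w_2}=c-bz+\frac r{z-z_2}+\sum_j\frac{r_j}{z-\zeta_j},\tag{11}
$$

with $b\ge0$, $r>0$, $r_j>0$, and all $\zeta_j$ outside $[z_0,z_3]$.

The bounds follow from the cross ratio

$$
\lambda(z)=\frac{W(z)-w_1}{W(z)-w_2}\;\frac{z-z_2}{z-z_1}.\tag{12}
$$

Its first factor equals $(w_2-w_1)[Y(z)-Y(z_1)]$. Inserting Eq. (11) and differentiating, we find

$$
\lambda'(z)=-(w_2-w_1)\Bigg[b+\sum_j\frac{\zeta_j-z_2}{\zeta_j-z_1}\,\frac{r_j}{(z-\zeta_j)^2}\Bigg]\le0 .\tag{13}
$$

Every term has the same sign, whether $\zeta_j$ lies below or above the measured levels. Therefore $\lambda_3\le\lambda(z)\le\lambda_0$ on $[z_0,z_3]$. The positive numbers $\lambda_n=\lambda(z_n)$, for $n=0,3$, are fixed by the data.

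*Binding energy.* Solving Eq. (12) for $W$ gives $W(z)=W_{\lambda(z)}(z)$, where

$$
W_\lambda(z)=\frac{w_1(z_2-z)+\lambda\,w_2(z-z_1)}{(z_2-z)+\lambda\,(z-z_1)} .\tag{14}
$$

On $(z_1,z_2)$ this expression increases with $\lambda$, so $W_{\lambda_3}\le W\le W_{\lambda_0}$ there.

The difference $W-g$ increases on $[z_1,0]$. If $w_1<g(z_1)$ and $W_{\lambda_3}(0)>g(0)$, it has exactly one zero in this interval. The binding momentum then obeys

$$
\kappa_-\le\kappa\le\kappa_+ ,\tag{15}
$$

where $\kappa_-$ and $\kappa_+$ are the roots in $(0,\kappa_1)$ of $W_\lambda(-\kappa^2)=g(-\kappa^2)$ for $\lambda=\lambda_3$ and $\lambda=\lambda_0$, respectively.

*Compositeness.* Taking the logarithmic derivative of Eq. (12) and using Eq. (13) bounds $W'$ from above. At the bound state, where $W=g$, Eq. (4) gives

$$
\frac1P-1\le Q(\kappa)\equiv\frac{z_2-z_1}{w_2-w_1}\;
\frac{(g-w_1)(w_2-g)}{(z-z_1)(z_2-z)\,|g'|}\Bigg|_{z=-\kappa^2}.\tag{16}
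$$

As $\kappa$ grows, $g$ increases and $|g'|$ decreases, by Eq. (3). The product $(z-z_1)(z_2-z)$ decreases if $z_1+z_2>0$. The numerator increases up to $\kappa_+$ if $g(-\kappa_+^2)\le(w_1+w_2)/2$. Under these two conditions $Q$ is increasing, and

$$
P\ge P_{\min}=\frac1{1+Q(\kappa_+)} .\tag{17}
$$

*Optimality.* Take $\lambda(z)=c_1+c_2/(z-\zeta)$ with $\zeta\notin[z_0,z_3]$. Fix $c_1$ and $c_2>0$ from the values $\lambda_0>\lambda_3$. Then

$$
1+(w_2-w_1)Y(z)=\lambda(z)\,\frac{z-z_1}{z-z_2}
$$

is finite at infinity and has positive residues at $z_2$ and $\zeta$. Hence $W$ is a Herglotz function of degree two. Except for at most one value of $\zeta$, it has $W(\infty)\neq0$ and defines a Hamiltonian with $N=2$.

This $W$ passes through the four data points and equals $w_2$ nowhere else in $[z_0,z_3]$. It therefore satisfies Eq. (8) and produces no additional level in that interval. As $\zeta\to z_0^-$ or $\zeta\to z_3^+$, the function $\lambda$ tends to $\lambda_3$ or $\lambda_0$ on $[z_1,z_2]$, and $\lambda'$ tends to zero there. Both ends of Eq. (15) and the bound (17) are thus approached, and none can be improved.

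For $\Lambda=1$ GeV, the $w_n$ follow from the published phase shifts, up to terms of order $e^{-L^2\Lambda^2/8}$ [8]:

$$
w_n=-\frac{\Lambda}{\sqrt{2\pi}}\;{}_1F_1\!\Big(1;\tfrac12;-\frac{2z_n}{\Lambda^2}\Big)-k_n\,e^{-2z_n/\Lambda^2}.\tag{18}
$$

For the deep level we use $k_0\simeq-\kappa_0+6e^{-\kappa_0L}/L$. All the conditions stated above hold for the five sets. The results are given in Table II.

**Table II.** Optimal bounds for $\Lambda=1$ GeV and any $N$, at the central values of Table I. The binding energy is $E_B=\kappa^2/2\mu$.

| $m_\pi$ [MeV] | 266 | 250 | 307 | 362 | 417 |
|---|---|---|---|---|---|
| $w_0$ | −0.0756 | −0.0786 | −0.0776 | −0.0759 | −0.0735 |
| $w_1$ | −0.2874 | −0.3141 | −0.3214 | −0.3931 | −0.3883 |
| $w_2$ | −0.2325 | −0.1772 | −0.1570 | −0.2025 | −0.2127 |
| $w_3$ | $\infty$ | 0.98 | 1.15 | 1.35 | 0.86 |
| $\lambda_3$ | 0.343 | 0.587 | 0.624 | 0.542 | 0.567 |
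| $\lambda_0$ | 1.95 | 3.06 | 3.85 | 3.19 | 2.84 |
| $\kappa_-$ | 0.143 | 0.122 | 0.120 | 0.028 | 0.032 |
| $\kappa_+$ | 0.161 | 0.162 | 0.171 | 0.086 | 0.079 |
| $E_B$ [MeV] | 10.6–13.4 | 7.7–13.6 | 7.4–15.1 | 0.4–3.8 | 0.5–3.2 |
| $P_{\min}$ | 0.88 | 0.57 | 0.45 | 0.72 | 0.76 |

For the levels used in Ref. [8], the whole unknown charmonium spectrum moves the binding energy by less than 3 MeV. This is smaller than the statistical error of 7 MeV [6]. The compositeness stays at or above $0.88$, however strongly the $\chi_{c1}(1P)$ couples.

The values of $\kappa_+$ and $P_{\min}$ do not depend on the highest level. Statistical errors can be propagated by evaluating Eqs. (15) and (17) on each resampled spectrum. As an indication, raising level 1 and lowering level 2 by one standard deviation each changes $0.88$ to $0.73$.

*The case $\Lambda=0.5$ GeV.* Here condition (10) fails for the levels of Ref. [6]. Equations (3) and (6) give

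$$
w_1=-0.173,\qquad g(z_1)=-0.063,\qquad w_0=-0.019,\qquad w_2=0.033 .
$$

Since $w_0<w_2<w_3=\infty$, an increasing Möbius function $W_*$ passes through the points $n=0,2,3$. Consider $W=W_*+\eta/(\zeta-z)$ with small $\eta>0$. We choose $\zeta=z_1-O(\eta)$ so that $W(z_1)=w_1$, and adjust $W_*$ by $O(\eta)$ to restore the other three values. The result is a model with $N=2$ that satisfies Eq. (8).

Because $W_*(z_1)>w_0>g(z_1)$, its bound state lies within $O(\eta)$ of $\zeta$. There $W'\sim1/\eta$, so $P\to0$ as $\eta\to0$. At this cutoff the levels allow a purely compact state. The large compositeness found for it in Ref. [8] relies on the restricted form of the potential.

### C. Pole analysis for finite-range interactions

We now turn to the class of Sec. II B, using only the levels $z_1$, $z_2$ and $z_3$. Equation (7) gives

$$
w_1=-\frac{k_1+\kappa_1\tanh\kappa_1R}{1+(k_1/\kappa_1)\tanh\kappa_1R}.\tag{19}
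$$

Since $|k_1|<\kappa_1$, we have $|w_1|<\kappa_1$, and $u_L$ has no node at $z_1$.

*Branch of the phase shift.* Continue the free solutions inward to $r=0$, and follow their angles $\omega(r)$, defined by $\partial_ru/u=\cot\omega$. Radial evolution preserves the order of angles and commutes with shifts by $\pi$. Equation (8) therefore holds at $r=0$ as well.

At $r=0$, the box angle has cotangent $k_L$. It lies in $(0,\pi)$, $(-\pi,0)$ and $(-2\pi,-\pi]$ at the three levels. The physical angle has cotangent $p\cot\delta$, and we take $\delta$ in the same interval between multiples of $\pi$. It follows that the values $\delta_2,\delta_3\in(0,\pi]$ of Table I lie on one continuous branch.

*The near-threshold pole.* At $r=R$ we have $\alpha(z_1)=\beta(z_1)\in(0,\pi)$. At threshold $u_L\propto r$, so $\beta(0)\in(0,\pi/2)$. Since $z_1<0<z_2$, this implies $0<\alpha(0)<3\pi/2$. There are three cases.

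- If $\alpha(0)>\pi/2$, then $W-\sqrt{-z}$ has exactly one zero in $(z_1,0)$. It is a bound state, and $\theta(0^+)=\pi$.
- If $\alpha(0)=\pi/2$, the pole is at threshold, and $\theta(0^+)=\pi/2$.
- If $\alpha(0)<\pi/2$, there is no bound state in $(z_1,0)$, but $W+\sqrt{-z}$ changes sign there. This gives a virtual state, and $\theta(0^+)=0$.

In each case, $\kappa=W(-\kappa^2)\ge w_1$. The amplitude thus has a pole at $p=i\kappa$ with

$$
w_1\le\kappa<\kappa_1 .\tag{20}
$$

*Existence of a second pole.* Van Kampen's representation (see the Appendix) reads

$$
\theta(p)=\theta(0^+)+ap+\sum_j\phi_j(p)+\sum_v\arctan\frac p{y_v}-\sum_b\arctan\frac p{\kappa_b},\qquad a\ge0 .\tag{21}
$$

The virtual states are at $-iy_v$ and the bound states at $i\kappa_b$. Each pair of complex poles $\pm x-iy$, with $x,y>0$, contributes an angle $\phi(p)\in(0,\pi)$ given by

$$
\cot\phi(p)=\frac{x^2+y^2-p^2}{2py}.\tag{22}
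$$

In all three cases above, $\theta(0^+)$ and the pole (20) together contribute $\pi/2+\arctan(\kappa/p)$.

The only remaining negative terms come from bound states below $z_1$. Let $z_b$ be one of them. Let $z'$ be the next such state to its right, or $z_1$ if there is none. The function $W-\sqrt{-z}$ increases between poles, vanishes at $z_b$, and is nonpositive at $z'$. Hence $W$ has a pole in $(z_b,z')$.

Between the last such pole and $z'$, the function $W+\sqrt{-z}$ runs from $-\infty$ to a positive value. Each deep bound state therefore has its own virtual state, with $\kappa_1<y_v<\kappa_b$. The pair contributes

$$
\arctan\frac p{y_v}-\arctan\frac p{\kappa_b}=\int_{y_v}^{\kappa_b}\frac{p\,dq}{p^2+q^2}.
$$

The unpaired virtual states give integrals of the same form. So does the difference $\arctan(\kappa/p)-\arctan(w_1/p)$, by Eq. (20). We conclude that

$$
\Theta(p)\equiv R+\frac1p\Big[\delta(p)-\frac\pi2-\arctan\frac{w_1}p\Big]=h(p)+\sum_j\frac{\phi_j(p)}p ,\tag{23}
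$$

where $h$ is nonnegative and nonincreasing.

The values $\Theta_n=\Theta(p_n)$ are fixed by the levels and $R$. Without complex poles, $\Theta$ cannot increase. Therefore

$$
\rho\equiv\Theta_3/\Theta_2>1\tag{24}
$$

forces a complex pole on the second sheet. A related sign argument was used to show that $\pi\pi$ phase shifts require the $\sigma$ [16].

*Location of the second pole.* Insert Eq. (23) into $\Theta_3-\rho\,\Theta_2=0$. The contribution of $h$ is nonpositive, so at least one pole $p_r=x-iy$ has

$$
\phi(p_3)\ge\sigma\,\phi(p_2),\qquad \sigma=\rho\,p_3/p_2>1 .\tag{25}
$$

If $|p_r|>p_3$, both angles are below $\pi/2$, and then $\tan\phi(p_3)\ge\sigma\tan\phi(p_2)$. With Eq. (22), this gives

$$
|p_r|^2\le z_3+\frac{z_3-z_2}{\rho-1}.\tag{26}
$$

The bound is trivial if $|p_r|\le p_3$.

Next, set $\varphi=\phi(p_2)$, so that $\sigma\varphi<\pi$. Every coefficient of $\cot\varphi=1/\varphi-\varphi/3-\cdots$ after the first is negative. Equations (22) and (25) then give

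$$
\frac{z_3-z_2}{2y}\ge p_2\cot\varphi-p_3\cot\sigma\varphi
\ge\frac{p_2-p_3/\sigma}{\varphi}+\frac{(\sigma p_3-p_2)\,\varphi}{3}.
$$

Minimizing the last expression over $\varphi$, we obtain

$$
|\operatorname{Im}p_r|\le\frac{\sqrt3}{4}\,\frac{z_3-z_2}{\sqrt{(1-1/\rho)(\rho z_3-z_2)}} .\tag{27}
$$

Finally, if $\sigma\ge2$, then $\varphi<\pi/2$ and hence $|p_r|>p_2$.

**Table III.** Pole bounds at the central values of Table I, for $R=2.5\ {\rm GeV}^{-1}\simeq0.5$ fm. The entries in brackets are for $R=5\ {\rm GeV}^{-1}\simeq1$ fm.

| $m_\pi$ [MeV] | $w_1$ | $\Theta_2$ | $\Theta_3$ | $\lvert p_r\rvert\le$ | $\lvert{\rm Im}\,p_r\rvert\le$ |
|---|---|---|---|---|---|
| 266 | 0.087 [−0.094] | 1.42 [4.69] | 4.79 [7.75] | 0.68 [0.80] | 0.08 [0.17] |
| 250 | 0.062 [−0.059] | 2.44 [5.84] | 4.53 [7.39] | 0.76 [1.05] | 0.19 [0.36] |
| 307 | 0.052 [−0.067] | 2.85 [6.32] | 4.64 [7.50] | 0.82 [1.22] | 0.23 [0.44] |
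| 362 | −0.027 [−0.106] | 2.59 [5.58] | 4.92 [7.65] | 0.74 [0.91] | 0.16 [0.27] |
| 417 | −0.021 [−0.100] | 2.47 [5.45] | 4.71 [7.44] | 0.74 [0.92] | 0.16 [0.28] |

Table III shows that Eq. (24) holds for all five sets. It also holds at $R=L/2$, where $\Theta_3-\Theta_2\simeq3.1,\ 1.5,\ 1.1,\ 2.0$ and $1.9$, respectively. That class contains all shorter ranges, so the two poles exist for every range allowed in Lüscher's derivation.

This conclusion is stable against the errors of the phase shifts. Raising $\delta_2$ and lowering $\delta_3$ by one standard deviation each, at fixed momenta, reduces the first difference by about $0.9$ and the others by at most $0.4$.

For the levels of Ref. [6] and $R\le2.5\ {\rm GeV}^{-1}$, the near-threshold pole must be a bound state, since $w_1>0$. We also have $\sigma>2$. Using $M-E_{\rm th}=(|p_r|^2-2y^2)/2\mu$ and $\Gamma=2xy/\mu$, we find

$$
113\ {\rm MeV}<M-E_{\rm th}<240\ {\rm MeV},\qquad \Gamma<112\ {\rm MeV}.\tag{28}
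$$

The $\chi_{c1}(4010)$ lies about 137 MeV above threshold and has a width of 63 MeV [1], inside this region. Unlike Eqs. (15) and (17), these pole bounds are not claimed to be optimal.

### D. Remarks on the $K$-matrix resonance

Reference [7] uses $t^{-1}=K^{-1}-ip/(8\pi\sqrt s)$, with $K=g_K/(M_K^2-s)+\gamma$. Its Table II gives $g_K<0$ at all four pion masses.

A pole with $\operatorname{Re}(p/\sqrt s)>0$ requires $\operatorname{Im}K<0$. Since $\operatorname{Im}K=g_K\operatorname{Im}s/|M_K^2-s|^2$, this means $\operatorname{Im}s>0$. Near the positive real $p$ axis, such a pole has $\operatorname{Im}p>0$ and lies on the physical sheet.

For example, at $m_\pi=250$ MeV the printed values are $M_K=3.948$, $g_K=-220$, $\gamma=-381$, $m_D=1.873$ and $m_{D^*}=1.985$. At $p=0.547+0.056\,i$ they give

$$
\sqrt s=4.009+0.031\,i,\qquad p\cot\delta=-0.06+0.54\,i\simeq ip .
$$

This is the mirror image of the reported pole, $p=0.545-0.056\,i$. With the printed parameters, the amplitude violates causality and does not establish a resonance. Section III C shows that the energy levels themselves do require a second-sheet pole.

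## IV. Predictions in the $2^{++}$ sector

At leading order in HQSS, the $2^{++}$ $D^*\bar D^*$ Hamiltonian $\widetilde H$ has the form (1), with the same $C$ and $d_j$ but different bare masses $\widetilde m_j$ [4,8]. We bound its number of bound states using only the ordering of the $1^{++}$ levels.

We need the level $E_3$, corresponding to $z_3$, to lie strictly above the first excited free level. The data of Ref. [6] do not decide this. Reference [7] finds positive shifts of $9.1(1.3)$, $8.9(1.2)$, $5.3(1.3)$ and $12.8(1.3)$ MeV.

Let $n_-(A)$ be the number of negative eigenvalues of $A$, and define

$$
U(E)=\begin{pmatrix}C&d^{\,T}\\ d&\operatorname{diag}(m_j-E)\end{pmatrix}.\tag{29}
$$

Choose $E\neq m_j$ between the free level and $E_3$. Exactly three $1^{++}$ levels lie below it, the lowest being the $\chi_{c1}(1P)$. Let $\nu$ be the number of bare masses below $E$.

For a Hermitian block matrix, $n_-$ is the sum of the values for an invertible diagonal block and its Schur complement [14]. Applying this to $H-E$ in the box and to $U(E)$ gives

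$$
3=\nu+n_-\big(H_0-E+V(E)|f\rangle\langle f|\big),\qquad n_-\big(U(E)\big)=\nu+n_-\big(V(E)\big).\tag{30}
$$

In the $S$-wave sector, $H_0-E$ has two negative eigenvalues. If $V(E)<0$, both remain negative, so $\nu\le1$. If $V(E)\ge0$, the rank-one term removes at most one of them, so $\nu\le2$. Either way $n_-(U(E))\le2$. By continuity, $n_-(U(E_3))\le2$ as well.

Now take an infinite-volume $2^{++}$ state with two-meson component $\psi$ and bare amplitudes $c_j$. Setting $v=(\langle f|\psi\rangle,c_1,\dots,c_N)$ and dropping the nonnegative kinetic energy, we get

$$
\langle\widetilde H-2m_{D^*}\rangle\ge v^\dagger U(E_3)\,v+\sum_j\big(\widetilde m_j-m_j+E_3-2m_{D^*}\big)|c_j|^2 .\tag{31}
$$

Suppose that

$$
m_j-\widetilde m_j\le E_3-2m_{D^*}\quad\text{for all } j .\tag{32}
$$

The last sum in Eq. (31) is then nonnegative. On the span of the bound states, the left side is negative definite. The map to $v$ is therefore injective there, and $U(E_3)$ is negative definite on its image. Hence

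$$
N_{\rm bound}(2^{++})\le n_-\big(U(E_3)\big)\le2 .\tag{33}
$$

The argument does not depend on the cutoff, the shape of the form factor, or the number of bare states.

For the four ensembles of Ref. [7], $E_3-2m_{D^*}=61,\ 61,\ 53$ and $51$ MeV. Condition (32) thus holds for the normal ordering $\widetilde m_j\ge m_j$, with a margin of about 50 MeV.

One of the two allowed states is the $\chi_{c2}(1P)$. If the $\chi_{c2}(3930)$ lies below the $D^*\bar D^*$ threshold, as it does in nature and in Ref. [8], it is the other one. No bound $X_2$ is then possible, although a virtual state or a resonance is not excluded.

In Ref. [8], both states are bound only at small coupling. The bare masses are then close to the dressed ones, about 3.92 GeV for $J=2$ and 4.0 GeV or more for $J=1$. Those solutions have an inverted bare multiplet. Equation (33) shows that, given the levels of Ref. [7], such an inversion is necessary.

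## V. Conclusions

We have replaced the underconstrained $1^{++}$ and $2^{++}$ fits of Ref. [8] by bounds that hold for an arbitrary spectrum of bare charmonia.

In the $1^{++}$ sector, Eqs. (15) and (17) give the optimal bounds on the binding energy and compositeness of the $X(3872)$. For the levels of Ref. [6], its molecular nature survives any additional bare states at $\Lambda=1$ GeV, with $P\ge0.88$. It does not follow from those levels at $\Lambda=0.5$ GeV. The existence of two poles needs no parametrization, since it holds for every interaction of range at most $L/2$ on all five ensembles.

In the $2^{++}$ sector, leading-order HQSS and normally ordered bare multiplets allow at most one bound state besides the $\chi_{c2}(1P)$.

The numerical bounds refer to the central values of the levels and to the lattice quark masses. They assume a complete set of levels and elastic $S$-wave scattering. In particular, the highest level must be the $S$-wave one, and Ref. [7] did not resolve a nearby $D$-wave level.

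Long-range pion exchange is neglected, although $z_1$ lies below its branch point except at $m_\pi=417$ MeV. The wider pole regions of Table III also extend beyond thresholds that the elastic theory omits. We have not revisited the coupled-channel $0^{++}$ results of Ref. [8].

## Appendix: Product representation of the phase

Let $S_R(p)$ be the right side of Eq. (5). It is meromorphic and has unit modulus on the real axis.

In the first quadrant, $\operatorname{Im}(W+ip)\ge\operatorname{Re}p>0$, and the second quadrant follows by reflection. The only poles in the upper half-plane are therefore the finitely many bound states. The same inequality gives $|S_R|\le1+2|p|/|\operatorname{Re}p|$, which is bounded outside a sector around the imaginary axis.

The function $-1/(W+ip)$ is Herglotz in $z$ and regular on the far negative axis. It thus grows at most polynomially inside that sector, and so does $S_R$. By the Phragmén–Lindelöf principle,

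$$
S_R(p)\prod_b\frac{p-i\kappa_b}{p+i\kappa_b}
$$

has modulus at most one in the upper half-plane.

A meromorphic function with these properties is a constant phase times $e^{2iap}$, with $a\ge0$, times a Blaschke product [13,17]. Each pole $x-iy$ in the lower half-plane adds $\arctan[(p-x)/y]+\arctan(x/y)$ to $\theta(p)-\theta(0^+)$. Poles off the imaginary axis come in pairs $\pm x-iy$. Adding their two contributions gives Eq. (22), and restoring the bound-state factors gives Eq. (21).

## References

[1] LHCb Collaboration, Phys. Rev. Lett. **133**, 131902 (2024).

[2] T. Ji, X.-K. Dong, F.-K. Guo, C. Hanhart and U.-G. Meißner, arXiv:2502.04458.

[3] J. Nieves and M. Pavón Valderrama, Phys. Rev. D **86**, 056004 (2012), arXiv:1204.2790.

[4] E. Cincioglu, J. Nieves, A. Ozpineci and A. U. Yilmazer, Eur. Phys. J. C **76**, 576 (2016), arXiv:1606.03239.

[5] D. R. Entem, P. G. Ortega and F. Fernández, arXiv:1601.03901.

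[6] S. Prelovsek and L. Leskovec, Phys. Rev. Lett. **111**, 192001 (2013), arXiv:1307.5172.

[7] H. Li, C. Shi, Y. Chen, M. Gong, J. Liang, Z. Liu and W. Sun, arXiv:2402.14541.

[8] P.-P. Shi, M. Albaladejo, M.-L. Du, F.-K. Guo and J. Nieves, arXiv:2410.19563.

[9] M. Salg, F. Romero-López and W. I. Jay, arXiv:2506.16161.

[10] E. P. Wigner, Ann. Math. **53**, 36 (1951); Phys. Rev. **98**, 145 (1955).

[11] L. Castillejo, R. H. Dalitz and F. J. Dyson, Phys. Rev. **101**, 453 (1956).

[12] K. Löwner, Math. Z. **38**, 177 (1934); W. F. Donoghue, *Monotone Matrix Functions and Analytic Continuation* (Springer, 1974).

[13] N. G. van Kampen, Phys. Rev. **91**, 1267 (1953).

[14] E. V. Haynsworth, Linear Algebra Appl. **1**, 73 (1968).

[15] M. Lüscher, Nucl. Phys. B **354**, 531 (1991).

[16] Z. Xiao and H. Q. Zheng, Nucl. Phys. A **695**, 273 (2001).

[17] H. M. Nussenzveig, *Causality and Dispersion Relations* (Academic Press, 1972), Chap. 2.
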